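\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\def\ZZ{{\mathbb{Z}}}
\def\QQ{{\mathbb{Q}}}
\def\CC{{\mathbb{C}}}
\def\FF{{\mathbb{F}}}
\def\CL{{\mathcal L}}
\def\CD{{\mathcal D}}
\def\CM{{\mathcal M}}
\def\CO{{\mathcal O}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
\uppercase{\bf A Jordan Theorem for Critical Groups of Graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this paper we ask how symmetric a connected graph can be when its critical group is generated by $r$ elements. We show that every group acting freely on such a graph has a cyclic subgroup of index at most $e^{(1/2+o(1))r}$, and that the constant $1/2$ is best possible. If the graph is simple and vertex-transitive, we show that its full automorphism group has an abelian normal subgroup of index bounded in terms of $r$. These are analogues of Jordan's theorem on finite linear groups, and they respond to problems posed by Est\'elyi, Karab\'a\v{s}, Mednykh and Nedela.
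\end{abstract}

\section{Introduction}

The critical group $K(X)$ of a finite graph $X$, also called its Jacobian or sandpile group, shares many features with the Jacobian of an algebraic curve. Baker and Norine developed this analogy in \cite{BN1} and \cite{BN2}, and Corry extended it to group actions in \cite{Corry}, where the order of a group acting harmonically is bounded in terms of the genus. The order of $K(X)$ is the number of spanning trees of $X$. Much less is known about its \emph{rank}, by which we mean the smallest number of generators. Lorenzini relates the structure of $K(X)$ to the eigenvalues of the Laplacian in \cite{Lor}, and the papers \cite{Bai} and \cite{GMMY} show that the rank is large for hypercubes and other Cayley graphs of $(\ZZ/2\ZZ)^d$.

For general groups, the best result we know of is due to Est\'elyi, Karab\'a\v{s}, Mednykh and Nedela \cite{EKMN}. They prove that if a nonabelian group acts freely on a simple $3$-edge-connected graph $X$ then $K(X)$ has rank at least two. They close with three problems. The first asks whether there is a $3$-connected graph for which $\Aut(X)$ does not embed in $\Aut(K(X))$. The second, prompted by the apparent influence of $\Aut(X)$ on the rank, asks which properties of a graph are related to the rank. The third asks for a characterization of the $2$-connected graphs with noncyclic Jacobian.

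A model for what one might hope to prove is the following classical result \cite{Jordan}.

\begin{theorem}[Jordan]\label{T:Jordan}
Every finite subgroup of $GL_r(\CC)$ has an abelian normal subgroup whose index is bounded in terms of $r$.
\end{theorem}

We would like to replace $\CC^r$ by a critical group of rank $r$. This cannot be a formal consequence of Theorem \ref{T:Jordan}, since the groups $SL_2(\FF_p)$ act faithfully on abelian groups of rank two. In fact, the statement is false without a hypothesis on the action.

\begin{example}
Let $p_1,\ldots,p_k$ be distinct odd primes. Let $X$ consist of a central vertex together with, for each $i$, three vertices that are each joined to the center by $p_i$ parallel edges. Then
\[K(X) \cong (\ZZ/p_1\cdots p_k\ZZ)^3\]
has rank three. The graph is $3$-edge-connected and the group $S_3^k$ acts on it, but every abelian subgroup of $S_3^k$ has index at least $2^k$.
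\end{example}

Here the factors of the group act on separate parts of the graph and are detected by separate primes. We will show that an analogue of Theorem \ref{T:Jordan} does hold when the action on vertices is either free or transitive. In the free case one can even take the subgroup to be cyclic, and we determine the growth of its index.

\begin{theorem}\label{T:free}
For each $r \ge 1$ there is a smallest integer $J(r)$ with the following property: if a group $G$ acts freely on a connected graph $X$ and $K(X)$ has rank at most $r$, then $G$ has a cyclic subgroup of index at most $J(r)$. As $r \to \infty$,
\[\log J(r) = \sum_{p \le r/2} \log p + O(\sqrt{r}\log r) = \left(\tfrac12+o(1)\right)r,\]
where the sum is over primes.
\end{theorem}

\begin{theorem}\label{T:transitive}
Let $X$ be a simple connected vertex-transitive graph such that $K(X)$ has rank at most $r$, where $r \ge 1$. Then $\Aut(X)$ has an abelian normal subgroup which is generated by at most $10r$ elements and whose index is bounded in terms of $r$.
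\end{theorem}

Neither theorem restricts the degrees of the vertices. The examples giving the lower bound for $J(r)$ have multiple edges, but the following characterization holds for simple graphs as well.

\begin{corollary}\label{C:family}
The groups in a family of finite groups have connected Cayley graphs whose critical groups are of bounded rank if and only if they have cyclic subgroups of bounded index.
\end{corollary}

For groups that are far from nilpotent our bounds are much stronger. For example, the critical group of every connected Cayley graph of $S_n$ needs $(n!)^{1/2-o(1)}$ generators, where \cite{EKMN} gives two.

The second problem of \cite{EKMN} is open-ended, and what we settle is the form of it which motivated its authors, namely which groups can act freely when the rank is bounded. We also answer their first problem in the negative (Corollary \ref{C:faithful}), which turns out to be a short consequence of \cite{BN1}. We answer the third only for vertex-transitive graphs (Corollary \ref{C:cyclic}).

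We proceed as follows. Section \ref{S:notation} fixes notation and collects the results that we quote. In Section \ref{S:large} we estimate one determinant from above and from below in order to show that $G$ has many representations of degree at most $r$. Section \ref{S:sylow} uses the Laplacian modulo $p$ to control the $p$-subgroups of $G$, and proves the upper bound in Theorem \ref{T:free}. Theorem \ref{T:transitive} is proved in Section \ref{S:transitive}. The last section contains examples, among them the ones which complete the proofs of Theorem \ref{T:free} and Corollary \ref{C:family}.

\section{Notation and Technical Preliminaries}\label{S:notation}

Throughout, $X$ is a finite connected graph with vertex set $V$. Loops are not allowed, and multiple edges are allowed unless we say that $X$ is simple. An automorphism is a permutation of $V$ which preserves the number of edges between each pair of vertices. A group acts \emph{freely} if no element other than the identity fixes a vertex; it is permitted to reverse edges.

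The Laplacian $L$ is the degree matrix minus the adjacency matrix. Let $\CD \subset \ZZ^V$ be the group of divisors of degree zero and let $\CL = L\ZZ^V$, so that $K(X)=\CD/\CL$. The cokernel of $L$ is isomorphic to $\ZZ \oplus K(X)$. In particular, $K(X)$ has rank at most $r$ if and only if $L$ has corank at most $r+1$ modulo every prime. We always take $r \ge 1$, and we note that subgroups and quotients of an abelian group of rank at most $r$ again have rank at most $r$.

Our first lemma is the observation behind \cite[Theorem 1.8]{BN1}.

\begin{lemma}\label{L:cut}
If $X$ is $k$-edge-connected then the positive coefficients of any nonzero divisor in $\CL$ add up to at least $k$.
\end{lemma}

\begin{proof}
Write the divisor as $Lf$ and let $U \ne V$ be the set on which $f$ attains its maximum. For $u \in U$, the coefficient $(Lf)(u)$ is at least the number of edges from $u$ to $V \setminus U$. There are at least $k$ such edges in total.
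\end{proof}

\begin{corollary}\label{C:faithful}
If $X$ is $3$-edge-connected, and in particular if it is $3$-connected, then $\Aut(X)$ acts faithfully on $K(X)$.
\end{corollary}

\begin{proof}
Suppose that $g$ acts trivially and let $u \ne v$ be vertices. Then $gu+v-u-gv \in \CL$, so this divisor is zero by Lemma \ref{L:cut}. Since $u \ne v$, we must have $gu=u$.
\end{proof}

Now suppose that $G$ acts freely. Choosing one vertex from each orbit identifies $\ZZ^V$ with a free $\ZZ[G]$-module. The Laplacian is then given by a matrix over $\ZZ[G]$ which is Hermitian for the involution $g^*=g^{-1}$.

If $N$ is a normal subgroup of $G$, the quotient graph $X/N$ has the $N$-orbits as its vertices, and the number of edges between distinct orbits $Nu$ and $Nv$ is the number of edges of $X$ from $u$ to $Nv$. The group $G/N$ acts freely on it. The natural map $\ZZ^V \to \ZZ^{V/N}$ commutes with the Laplacians, so $K(X/N)$ is a quotient of $K(X)$, as in \cite{BN2}.

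We write $\kappa(G)$ for the number of irreducible complex representations of a finite group $G$, and $F(G)$ for its largest nilpotent normal subgroup. We will use the following result of Guralnick and Robinson \cite{GR}, which depends on the classification of finite simple groups.

\begin{theorem}\label{T:GR}
Every finite group satisfies $\kappa(G)/|G| \le [G:F(G)]^{-1/2}$.
\end{theorem}

Finally, we need two facts about graphs. The first is due to Mader and Watkins (see \cite[Lemma 3.3.3]{GodR}) and the second to Ok and Thomassen \cite{OT}.

\begin{theorem}\label{T:trees}
A simple connected vertex-transitive graph of degree $k$ is $k$-edge-connected. A $k$-edge-connected graph on $n$ vertices has at least $n(k/2)^{n-1}$ spanning trees.
\end{theorem}

\section{Representations of Large Degree}\label{S:large}

In this section $G$ is any subgroup of $\Aut(X)$ and $K(X)$ has rank at most $r$. Write $d_\rho$ for the degree of an irreducible complex representation $\rho$ of $G$. Let $e$ be the sum of the central idempotents belonging to those $\rho$ with $d_\rho>r$. Galois conjugation preserves degrees, so $e \in \QQ[G]$.

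Set $W=e\QQ^V$. The Laplacian preserves $W$, and it is invertible there because its kernel consists of the constant vectors. We wish to estimate
\[\Delta = \det(L|_W).\]

The principle that the degrees of representations constrain the rank of a finite module is familiar from the study of class groups, for example in \cite{CR}. We need a version which also applies at the primes dividing $|G|$.

\begin{lemma}\label{L:exponent}
Let $\Lambda_0 \subseteq \Lambda$ be $G$-stable lattices spanning $W$. If $\Lambda/\Lambda_0$ has rank at most $r$ then $|G|^2\Lambda \subseteq \Lambda_0$.
\end{lemma}

\begin{proof}
Fix a prime $p$. Let $\CO$ be the ring of integers of a finite extension of $\QQ_p$ which is a splitting field for $G$, and let $\pi$ be a uniformizer. It suffices to prove the inclusion after tensoring with $\CO$, and we do this without changing notation.

Each irreducible representation can be written with matrices over $\CO$. These choices define a subring
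\[\CM = \bigoplus_{d_\rho>r} M_{d_\rho}(\CO)\]
of the group algebra over the splitting field, whose identity element is $e$. By Fourier inversion, an element $x$ of the summand belonging to $\rho$ is equal to $\frac{d_\rho}{|G|}\sum_g \tr(\rho(g^{-1})x)\,g$. Therefore $|G|\CM \subseteq \CO[G]$.

Let $\Lambda_1=|G|\CM\Lambda$ and $\Lambda_2=\CM\Lambda_0$. These are $\CM$-modules satisfying $|G|\Lambda \subseteq \Lambda_1 \subseteq \Lambda$ and $|G|\Lambda_2 \subseteq \Lambda_0 \subseteq \Lambda_2$. The $\CM$-module $Q=\Lambda_1/(\Lambda_1 \cap \Lambda_2)$ is a quotient of $\Lambda_1/(\Lambda_1 \cap \Lambda_0)$, which embeds in $\Lambda/\Lambda_0$. Hence $Q$ is generated over $\CO$ by $r$ elements.

On the other hand, every nonzero module over $\CM/\pi\CM$ has dimension greater than $r$ over $\CO/\pi\CO$. It follows that $Q/\pi Q=0$, and so $Q=0$. Thus $\Lambda_1 \subseteq \Lambda_2$ and $|G|^2\Lambda \subseteq |G|\Lambda_2 \subseteq \Lambda_0$.
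\end{proof}

\begin{theorem}\label{T:upper}
$\Delta \le |G|^{2r+1}$.
\end{theorem}

\begin{proof}
Computing the determinant on the lattice $e\ZZ^V$ gives
\[\Delta=[e\ZZ^V:e\CL]=[e\ZZ^V:e\CD]\,[e\CD:e\CL].\]
For any vertex $v$, the divisor $\sum_{g} gv$ has degree $|G|$ and is killed by $e$. The first index therefore divides $|G|$. The group $e\CD/e\CL$ is a quotient of $K(X)$, so it has rank at most $r$. By Lemma \ref{L:exponent} its order is at most $|G|^{2r}$.
\end{proof}

To bound $\Delta$ from below we will split the edges of $X$ into two sets.

\begin{lemma}\label{L:split}
Suppose that $L=A+B$, where $A$ and $B$ are positive semidefinite symmetric integer matrices which commute with $G$. Then $\Delta \ge 2^m$, where
\[m=\dim BW-\dim\ker(A|_W).\]
\end{lemma}

\begin{proof}
Both matrices preserve the lattice $e\ZZ^V$, so $P(t)=\det((A+tB)|_W)$ has integer coefficients. Choose a basis of $W \otimes \mathbb{R}$ which is orthonormal for the form defined by $L$ and orthogonal for the form defined by $B$. We obtain
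\[P(t)=\Delta\prod_i(1-b_i+tb_i)\]
with $0 \le b_i \le 1$. Here $\dim BW$ of the $b_i$ are nonzero and $\dim\ker(A|_W)$ of them are equal to $1$. So exactly $m$ of them, say $b_1,\ldots,b_m$, lie strictly between $0$ and $1$. The highest and lowest nonzero coefficients of $P$ are positive integers, and multiplying them gives
\[1 \le \Delta^2\prod_{i=1}^m b_i(1-b_i) \le \Delta^2 4^{-m}. \qedhere\]
\end{proof}

In the next theorem we count the Klein four-group as dihedral.

\begin{theorem}\label{T:degrees}
Assume that $G$ acts freely on $X$ and is neither cyclic nor dihedral. Then
\[\sum_{d_\rho \le r} d_\rho^2 \ \ge\ \frac{|G|}{6}-(2r+1)\log_2|G|.\]
\end{theorem}

\begin{proof}
Denote the sum on the left by $u$, so that $u=\dim(1-e)\QQ[G]$. Since $X$ is connected, it has a subtree $T$ containing exactly one vertex from each orbit. The translates $gT$ partition $V$, and $G$ is generated by the elements $s$ for which some edge joins $T$ to $sT$. Choose a minimal generating set $s_1,\ldots,s_h$ among these elements.

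We have $h \ge 2$, and if $h=2$ then the generators are not both involutions. We may therefore number them so that $H=\langle s_1,\ldots,s_{h-1}\rangle$ has order at least three. Note that $s_h \notin H$.

Let $X_1$ be the spanning subgraph consisting of all edges which join $gT$ to $g'T$ with $g^{-1}g' \in H$, including the case $g=g'$. Let $X_2$ be the spanning subgraph consisting of the remaining edges. Both are preserved by $G$, and we let $A$ and $B$ be their Laplacians. The components of $X_1$ correspond to the cosets $gH$, so
\[\dim\ker(A|_W) \le [G:H] \le |G|/3.\]

The space $B\QQ^V$ is spanned by the differences of the endpoints of the edges of $X_2$, and one of these edges joins $T$ to $s_hT$. Consider the $G$-equivariant map $\QQ^V \to \QQ[G]$ which sends each vertex of $gT$ to $g$. The image of $B\QQ^V$ contains $\QQ[G](1-s_h)$, which has dimension at least $|G|/2$. Applying $e$, we find that
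\[\dim BW \ge \dim e\QQ[G](1-s_h) \ge |G|/2-u.\]
Lemma \ref{L:split} and Theorem \ref{T:upper} now give $2^{|G|/6-u} \le \Delta \le |G|^{2r+1}$.
\end{proof}

\begin{corollary}\label{C:fitting}
There is an absolute constant $C$ such that $[G:F(G)] \le Cr^4$ whenever $G$ acts freely on $X$.
\end{corollary}

\begin{proof}
If $G$ is cyclic or dihedral then the index is at most two. If $|G|<12(2r+1)\log_2|G|$ then $|G|=O(r^2)$. In all other cases Theorem \ref{T:degrees} gives $r^2\kappa(G) \ge |G|/12$, and Theorem \ref{T:GR} gives $[G:F(G)] \le 144r^4$.
\end{proof}

\section{Subgroups of Prime Power Order}\label{S:sylow}

Corollary \ref{C:fitting} reduces the upper bound in Theorem \ref{T:free} to the case of nilpotent groups, so we now consider a $p$-group $P$. Let $I$ be the augmentation ideal of $\FF_p[P]$, let $\lambda(P)$ be the smallest integer with $I^{\lambda(P)}=0$, and set
\[\beta(P)=|P|/\lambda(P) \ge 1.\]
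We continue to assume that $K(X)$ has rank at most $r$.

\begin{lemma}\label{L:loewy}
Suppose that $P$ acts on $X$, that every orbit has at least $m$ vertices, and that $I^\lambda\FF_p^V=0$. Then $m/\lambda \le r+1$. In particular, if $P$ acts freely then $\beta(P) \le r+1$.
\end{lemma}

\begin{proof}
Let $M$ be the generalized kernel of $L$ on $\FF_p^V$. It is a nonzero direct summand of this $\FF_p[P]$-module. The module spanned by a single orbit is indecomposable, because its quotient by the action of $I$ has dimension one. By the Krull--Schmidt theorem, $M$ is isomorphic to the sum of $t \ge 1$ of these modules. Thus $\dim M \ge tm$ and $\dim M/IM=t$.

Since $L$ is nilpotent on $M/IM$, we have $L^tM \subseteq IM$, and hence $L^{t\lambda}M=0$. It follows that $L$ has at least $m/\lambda$ Jordan blocks on $M$. The number of these blocks is the corank of $L$ modulo $p$, which is at most $r+1$.
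\end{proof}

For $P=(\ZZ/p\ZZ)^2$ the symmetry of the Laplacian gives a better bound. This is the source of the constant $1/2$ in Theorem \ref{T:free}.

\begin{lemma}\label{L:2p}
If $p$ is odd and a noncyclic $p$-group acts freely on $X$, then $r \ge 2p-2$.
\end{lemma}

\begin{proof}
Passing to a quotient graph, we may assume that the group is $P=(\ZZ/p\ZZ)^2$. Then $R=\FF_p[P] \cong \FF_p[x,y]/(x^p,y^p)$, so that
\[\dim I^{p-1}/I^p=p, \qquad \dim I^p/I^{p+1}=p-1.\]

View $L$ as a Hermitian matrix over $R$. Its reduction modulo $I$ is a symmetric matrix whose rows sum to zero, of corank $t \ge 1$ say. After a congruence by a matrix over $\FF_p$, we may write
\[L=\begin{pmatrix} L_1 & L_2\\ L_2^* & L_3\end{pmatrix},\]
where $L_1$ is invertible, $L_3$ has size $t$, and the entries of $L_2$ and $L_3$ lie in $I$. The cokernel of $L$ is isomorphic to that of the Hermitian matrix $S=L_3-L_2^*L_1^{-1}L_2$.

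If the entries of $S$ lie in $I^c$, then $S$ induces a map $(R/I^{p-1})^t \to (R/I^{p-1+c})^t$. The cokernel of $S$ therefore has dimension at least $t\dim I^{p-1}/I^{p-1+c}$. When $t \ge 2$ we take $c=1$ and obtain at least $2p$. When $t=1$ we note that the involution acts as $-1$ on $I/I^2$, so that $S=S^*$ lies in $I^2$. We may then take $c=2$ and obtain at least $2p-1$. In both cases $r+1 \ge 2p-1$.
\end{proof}

We next show that a $p$-group with $\beta(P)$ small is close to being cyclic.

\begin{lemma}\label{L:pgroup}
Let $P$ be a finite $p$-group.
\begin{enumerate}[(1)]
\item $P$ has a cyclic subgroup of index at most $2\beta(P)^5$.
\item If $p$ is odd and $\beta(P) \le p/2$ then $P$ is cyclic.
\item If $p$ is odd and $\beta(P) \le p^2/4$ then $P$ has a cyclic subgroup of index at most $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $N$ is normal in $P$, then $I^{\lambda(P/N)}$ lies in the ideal generated by the augmentation ideal of $N$. Hence $\lambda(P) \le \lambda(N)\lambda(P/N)$, or equivalently $\beta(P) \ge \beta(N)\beta(P/N)$. For $N=(\ZZ/p\ZZ)^2$ we have $\beta(N)=p^2/(2p-1)$, which is larger than both $p/2$ and $p^{2/5}$.

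A $p$-group with no normal subgroup isomorphic to $(\ZZ/p\ZZ)^2$ is cyclic if $p$ is odd, and has a cyclic subgroup of index at most two if $p=2$ \cite[Theorem 5.4.10]{Gor}. Factor out such normal subgroups one after another for as long as possible, and let $t$ be the number of steps. Then
\[\beta(P) \ge \left(\frac{p^2}{2p-1}\right)^t.\]
Lifting an element of largest order from the final quotient gives a cyclic subgroup of $P$ of index at most $2p^{2t}$, or at most $p^{2t}$ if $p$ is odd. This proves (1) and (2).

Under the hypothesis of (3) we have $t \le 1$, and we may assume that $t=1$. Then $P=N\langle g\rangle$ with $N \cong (\ZZ/p\ZZ)^2$ normal. We are done if $g=1$ or if $\langle g\rangle$ meets $N$ nontrivially. Otherwise $g^p$ is central, since the Sylow $p$-subgroups of $GL_2(\FF_p)$ have order $p$, and $P/\langle g^p\rangle \cong N \rtimes \ZZ/p\ZZ$. This is either the elementary abelian group or the Heisenberg group of order $p^3$. By Jennings' theorem \cite{Jen}, these have $\lambda=3p-2$ and $\lambda=4p-3$ respectively. In either case $\beta(P)>p^2/4$, a contradiction.
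\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{T:free}]
The group $F(G)$ is the direct product of its Sylow subgroups. Each of them acts freely, and so satisfies $\beta \le r+1$. Let $m_p$ be the smallest index of a cyclic subgroup in the Sylow $p$-subgroup. Then $G$ has a cyclic subgroup of index $[G:F(G)]\prod_p m_p$.

For $p \le 2\sqrt{r+1}$ we use the bound $m_p \le 2(r+1)^5$ from Lemma \ref{L:pgroup}(1). Any larger prime is odd and has $m_p \le p$ by Lemma \ref{L:pgroup}(3). If in addition $p>r/2+1$, then $m_p=1$ by Lemma \ref{L:2p}. Together with Corollary \ref{C:fitting}, this gives
\[J(r) \le Cr^4\,\bigl(2(r+1)^5\bigr)^{2\sqrt{r+1}}\prod_{p \le r/2+1}p.\]
We conclude by taking logarithms and applying the prime number theorem.
\end{proof}

\section{Vertex-Transitive Graphs}\label{S:transitive}

The new difficulty for transitive actions is that the vertex stabilizers may be large. The following lemma controls them by using the primary components of $K(X)$ one at a time. Its proof includes the classical argument relating the size of a base of a transitive group to its minimal degree.

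\begin{lemma}\label{L:stabilizer}
Assume that $X$ is $2$-edge-connected and that $K(X)$ has rank at most $r$. Let $B \subseteq V$ be an orbit of some group of automorphisms, let $\Gamma$ be the permutation group induced on $B$, and let $v \in B$. If every orbit of $\Gamma_v$ on $B$ has at most $b$ points, then
\[|\Gamma_v| \le b^{r(r+1)\log_2 b}.\]
\end{lemma}

\begin{proof}
For a prime $p$, write $[u-u']_p$ for the $p$-primary component of the class of $u-u'$ in $K(X)$. The relation $[u-u']_p=0$ partitions $B$ into sets which are permuted by $\Gamma$, and we call these sets $p$-classes. By Lemma \ref{L:cut}, any two distinct vertices lie in different $p$-classes for some $p$.

The elements $[u-v]_p$ with $u \in B$ generate a $p$-group of rank at most $r$. This group is therefore generated by $r$ of them, corresponding to vertices $u_1,\ldots,u_r$. An automorphism preserving $B$ which fixes the $p$-classes of $v,u_1,\ldots,u_r$ acts trivially on this group, and so it fixes every $p$-class.

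Suppose that $h \in \Gamma$ moves some $p$-class. Applying the previous paragraph to the conjugates of $h$, we see that for each $\gamma \in \Gamma$ the element $h$ moves the $p$-class of one of $\gamma v,\gamma u_1,\ldots,\gamma u_r$. Averaging over $\gamma$ shows that at least $|B|/(r+1)$ vertices lie in $p$-classes moved by $h$.

For a subgroup $H$ of $\Gamma_v$, define
\[\Phi(H)=\frac{1}{|B|}\sum_{u \in B}\log_2|Hu|,\]
so that $0 \le \Phi(H) \le \log_2 b$. If $H \ne 1$, choose $h \in H$ and a prime $p$ such that $h$ moves a $p$-class. Let $H'$ be the subgroup of $H$ which fixes the corresponding vertices $u_1,\ldots,u_r$. Then $[H:H'] \le b^r$, and each orbit of $H'$ lies in a single $p$-class.

If $h$ moves the $p$-class of $u$, then $Hu$ is divided equally among at least two $p$-classes, and so $|H'u| \le |Hu|/2$. It follows that $\Phi(H') \le \Phi(H)-1/(r+1)$. Starting from $\Gamma_v$, we therefore reach the trivial group in at most $(r+1)\log_2 b$ steps, each of index at most $b^r$.
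\end{proof}

For the rest of this section, $X$ is as in Theorem \ref{T:transitive} and $G=\Aut(X)$. We write $n=|V|$ and let $k$ be the common degree of the vertices. A quantity will be called \emph{bounded} if it is bounded in terms of $r$ alone.

\begin{lemma}\label{L:fifth}
If $k \ge 3$ and $n$ is sufficiently large in terms of $r$, then the irreducible subrepresentations of $\CC^V$ of degree at most $r$ span a subspace of dimension at least $n/5$.
\end{lemma}

\begin{proof}
In the notation of Section \ref{S:large}, the dimension in question is $w=n-\dim W$. By the matrix-tree theorem and Theorem \ref{T:trees}, the product of the nonzero eigenvalues of $L$ is at least $n^2(k/2)^{n-1} \ge (k/2)^n$. Every eigenvalue is at most $2k$, so Theorem \ref{T:upper} gives
\[(k/2)^n \le (2k)^w\,|G|^{2r+1}.\]
Lemma \ref{L:stabilizer} with $B=V$ and $b=n$ shows that $\log|G|=O(r^2\log^2 n)$. Since $\log(k/2)/\log(2k)>0.22$ for $k \ge 3$, we obtain $w \ge 0.22n-O(r^3\log^2 n)$.
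\end{proof}

\begin{proof}[Proof of Theorem \ref{T:transitive}]
If $k \le 2$ then $X$ is a point, an edge or a cycle, and if $n$ is bounded then we may take the trivial subgroup. We may therefore assume that Lemma \ref{L:fifth} applies.

We begin by dividing $V$ into boundedly many blocks on which the stabilizers act as bounded groups. If $\rho$ has multiplicity $m_\rho$ in $\CC^V$, then the number of orbits of a stabilizer $G_v$ is
\[\sum_\rho m_\rho^2 \ge \sum_{d_\rho \le r}m_\rho \ge \frac{n}{5r}.\]
At most $n/(10r)$ orbits have more than $10r$ points, so at least $n/(10r)$ vertices lie in orbits with at most $10r$ points.

Define an auxiliary graph on $V$ by joining distinct vertices $u$ and $u'$ when $[G_u:G_u \cap G_{u'}] \le 10r$. This condition is symmetric because $|G_u|=|G_{u'}|$. Each closed neighborhood has at least $n/(10r)$ vertices, so the graph has components $B_1,\ldots,B_t$ with $t \le 10r$. These are permuted transitively by $G$. Along a shortest path the closed neighborhoods of every third vertex are disjoint, so each component has diameter less than $30r$.

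Let $B=B_1$, let $v \in B$, and let $\Gamma$ be the transitive group induced on $B$ by its setwise stabilizer $G_B$. Multiplying indices along paths shows that each orbit of $\Gamma_v$ has at most $(10r)^{30r}$ points. By Lemma \ref{L:stabilizer}, the number $c=|\Gamma_v|$ is bounded.

We next show that $\Gamma$ is close to being nilpotent. The representation $\CC^V$ is induced from the representation $\CC^B$ of $G_B$. By Frobenius reciprocity, inducing an irreducible representation of degree greater than $r$ produces only constituents of degree greater than $r$. Hence the constituents of $\CC^B$ of degree at most $r$ have total dimension at least $n/(5t)=|B|/5$. A representation of degree $d$ occurs at most $d$ times in $\CC^B$, so
\[\kappa(\Gamma) \ge \frac{|B|}{5r^2}=\frac{|\Gamma|}{5cr^2}.\]
By Theorem \ref{T:GR}, the index $[\Gamma:F(\Gamma)]$ is bounded.

It remains to consider the Sylow subgroups. Let $G_0$ be the normal subgroup of $G$ which preserves every $B_i$, and let $\Gamma_0$ be its image in $\Gamma$. Both have index at most $t!$. Let $P$ be a Sylow $p$-subgroup of $G_0$ and let $Q$ be its image in $\Gamma_0$, which is a Sylow $p$-subgroup of $\Gamma_0$. The actions of $G_0$ on the various $B_i$ are conjugate under $G$, so $P$ induces a group isomorphic to $Q$ on each of them.

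In particular, every orbit of $P$ has at least $|Q|/c$ points, and the $\lambda(Q)$-th power of the augmentation ideal of $P$ kills $\FF_p^V$. Lemma \ref{L:loewy} gives $\beta(Q) \le c(r+1)$. By Lemma \ref{L:pgroup}, the group $Q$ has a cyclic subgroup of bounded index, and is itself cyclic once $p \ge 2c(r+1)$. These properties pass to subgroups of $Q$. The nilpotent group $F(\Gamma) \cap \Gamma_0$ therefore has a cyclic subgroup of bounded index. Intersecting its conjugates, we obtain a cyclic normal subgroup $Z_1$ of bounded index in $\Gamma$.

Transporting $Z_1$ by elements of $G$ gives a cyclic group $Z_i$ of permutations of each $B_i$. Since $Z_1$ is normal in $\Gamma$, this does not depend on the elements chosen. The elements of $G_0$ which act on every $B_i$ through $Z_i$ form a normal subgroup of $G$ of bounded index. This subgroup embeds in $Z_1 \times \cdots \times Z_t$, so it is abelian and is generated by at most $t \le 10r$ elements.
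\end{proof}

\section{Examples}

We now show that the conclusions of our theorems are of the right form, and apply them to some particular families.

\subsection{Complements of Cycles}

Suppose that $G$ has a cyclic subgroup $\langle h\rangle$ of index $m \ge 2$. Let $Y$ be the simple graph on $G$ in which distinct elements $g$ and $g'$ are adjacent when $g'=gh^{\pm1}$. It is a disjoint union of $m$ cycles, edges or points. Its complement $X$ is a simple connected Cayley graph of $G$.

The Laplacian of $X$ differs by a matrix of rank one from $|G|-L_Y$, where $L_Y$ is the Laplacian of $Y$. Over any field, a vector in the kernel of $|G|-L_Y$ is determined by at most two of its entries on each component of $Y$. The Laplacian of $X$ thus has corank at most $2m+1$ modulo every prime, and $K(X)$ has rank at most $2m$. If $G$ is itself cyclic we can use a cycle, an edge or a point instead. Together with the upper bound in Theorem \ref{T:free}, this proves Corollary \ref{C:family}.

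In particular, the complement of two disjoint $n$-cycles is a vertex-transitive graph whose critical group has rank at most four. Its automorphism group contains $(\ZZ/n\ZZ)^2$, so one cannot replace `abelian' by `cyclic' in Theorem \ref{T:transitive}.

\subsection{The Lower Bound for $J(r)$}

Let $r \ge 3$, let $M$ be the product of the primes $p \le (r+1)/2$, and let $G=(\ZZ/M\ZZ)^2$. Every cyclic subgroup of $G$ has index at least $M$. We will construct a connected Cayley multigraph of $G$ whose critical group has rank at most $r$. This gives $J(r) \ge M$ and completes the proof of Theorem \ref{T:free}.

Set $n=M^2$ and $\sigma=\sum_{g \in G}g$. Let $\Lambda$ be the lattice of elements $a \in \ZZ[G]$ such that $a^*=a$ and the coefficients of $a$ sum to zero. For each prime $p \le n$ we define $a_p \in \Lambda$ as follows.
\begin{itemize}
\item If $p$ does not divide $M$, let $a_p=n-\sigma$. Multiplication by $a_p$ has corank one on $\FF_p[G]$.
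\item If $p$ divides $M$, choose $x \in G$ of order $p$ and let $\sigma_p$ be the sum of the elements of order prime to $p$. Let
\[a_p=(2-x-x^{-1})\sigma_p+(n/p^2-\sigma_p).\]
Modulo $p$, the element $\sigma_p$ is a unit multiple of an idempotent which cuts out a factor $\FF_p[(\ZZ/p\ZZ)^2]$ of $\FF_p[G]$. On this factor $a_p$ is a unit multiple of $(x-1)^2$, and on the complementary factor it is a unit. Its corank is therefore $2p \le r+1$.
\end{itemize}

The elements $a \in \Lambda$ with $a \equiv a_p$ modulo $p\Lambda$ for all $p \le n$ form a coset of a sublattice of finite index. If $\chi$ and $\psi$ are characters of $G$ with $\psi \ne \chi^{\pm1}$, then they differ on some element $2-g-g^{-1}$ of $\Lambda$. Our coset is not covered by finitely many proper subspaces, so we may choose $a$ in it such that $\chi(a) \ne \psi(a)$ for all such pairs.

For an integer $t$, let $a(t)=a+t(n-\sigma)$. For each prime $p>n$, fix a prime $\mathfrak{p}$ above $p$ in $\ZZ[\zeta_M]$. The corank of $a(t)$ modulo $p$ is one more than the number of nontrivial characters with $\chi(a)+tn \in \mathfrak{p}$. For all but finitely many $p$, none of the nonzero differences $\chi(a)-\psi(a)$ lies in $\mathfrak{p}$, and then the corank is at most three for every $t$. For each of the remaining primes $p>n$, at most $n-1$ residues of $t$ modulo $p$ give corank greater than one.

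By the Chinese remainder theorem we may choose $t$ to avoid these residues and to be divisible by every prime $p \le n$. We may also take $t$ so large that every nonidentity element has a negative coefficient in $a(t)$. Multiplication by $a(t)$ is then the Laplacian of a connected Cayley multigraph of $G$, and it has corank at most $r+1$ modulo every prime.

\subsection{Symmetric Groups and Simple Groups}

Suppose that $S_n$, with $n \ge 4$, acts freely on a connected graph whose critical group has rank at most $r$. The number $\kappa(S_n)$ is the number of partitions of $n$, which is $e^{O(\sqrt n)}$. Theorem \ref{T:degrees} gives
\[r^2\kappa(S_n)+(2r+1)\log_2 n! \ge n!/6,\]
and hence $r \ge \sqrt{n!}\,e^{-O(\sqrt n)}$. Similarly, if $G$ is a nonabelian simple group acting freely then $F(G)$ is trivial, and Corollary \ref{C:fitting} gives $r \ge (|G|/C)^{1/4}$. These bounds hold for every Cayley graph of the group, whatever the generating set.

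\subsection{Cyclic Critical Groups}

When $r=1$, Theorem \ref{T:transitive} can be replaced by a complete list.

\begin{corollary}\label{C:cyclic}
A simple connected vertex-transitive graph has cyclic critical group if and only if it is a point, an edge or a cycle.
\end{corollary}

\begin{proof}
These graphs have cyclic critical groups, and they are the only ones of degree at most two. Suppose that $X$ has degree at least three and that $K(X)$ is cyclic. By Theorem \ref{T:trees} and Corollary \ref{C:faithful}, the group $G=\Aut(X)$ is abelian. It therefore acts regularly, and $X$ is a Cayley graph of $G$. Inversion is then an automorphism of $X$ which fixes a vertex, so it is trivial and $G \cong (\ZZ/2\ZZ)^d$.

Every element of the augmentation ideal of $\FF_2[G]$ has square zero. As in \cite{GMMY}, the Laplacian therefore has corank at least $2^{d-1}$ modulo $2$, and so $d \le 2$. This forces $X$ to be the complete graph on four vertices, whose automorphism group is not abelian.
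\end{proof}

\end{document}
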